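\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Plane Waves and Generic Integral Manifolds\\ for Weight Two Period Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\tr}{{}^t\kern-0.9pt}
\newcommand{\half}{\tfrac12}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\square$\medskip}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carlson and Toledo that a
generic integral element for the Griffiths distribution in weight two
is tangent to an infinite-dimensional family of integral manifolds.
The family is obtained by adding plane waves in one fixed direction to
quadratic generating functions. Nothing is diagonalized, and the same
formula serves for every generic element.
\end{abstract}

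\section{Introduction}

The purpose of this note is to give a short proof of a theorem of
Carlson and Toledo \cite{CT} about the differential system which
governs the periods of algebraic surfaces. To fix notation, let $D$ be
the period domain of Hodge decompositions
\[
  H_\C = H^{2,0}\oplus H^{1,1}\oplus H^{0,2},
  \qquad h^{2,0}=p,\quad h^{1,1}=q\ge 1,
\]
polarized by a symmetric bilinear form $Q$. A decomposition is
determined by the subspace $F=H^{2,0}$, and in this way $D$ becomes an
open subset of the manifold of $Q$-isotropic $p$-planes. The planes
$F_t$ which come from a family of surfaces obey the relation of
Griffiths \cite{Griff},
\[
  \frac{d}{dt}F_t\subset F_t^\perp = H^{2,0}_t\oplus H^{1,1}_t .
\]
This defines a holomorphic distribution on $D$ with fiber
$\mathrm{Hom}(H^{2,0},H^{1,1})$; see \cite{CGG} for a survey.

Each integral element of the distribution is tangent to at least one
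integral manifold, namely its exponential \cite[\S3]{Mayer}. One may
ask how many others there are. For elements of maximal dimension the
question is studied in \cite{Carlson} and \cite{Mayer}. Apart from small
Hodge numbers, there is rigidity when $q$ is even, while for $q$ odd
Mayer finds families which depend on functions of one variable.
Carlson and Toledo consider instead the \emph{generic} integral
elements: those $S$ of dimension $q$ such that $S(v)=H^{1,1}$ for some
$v\in H^{2,0}$. They encode $S$ by commuting symmetric matrices
$A_2,\dots,A_p$, and the integral manifolds by generating functions
with commuting Hessians. To obtain an infinite-dimensional family, they
diagonalize the $A_j$ by a complex orthogonal matrix and separate
variables. This step is carried out in \cite[\S5]{CT} on the assumption
that some $A_j$ has distinct eigenvalues. A complex symmetric matrix
can be nilpotent, however, and for some generic elements no
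diagonalization is possible (see the closing remark).

Here we observe that a single common eigenvector $w$ of the $A_j$ is
enough. The Hessian of a plane wave $h(w\cdot u)$ is a multiple of
$w\,\tr w$, and this matrix commutes with every $A_j$. Such a vector
always exists, and it does no harm if $w\cdot w=0$. Plane waves are a
classical device \cite{John}, but we have not found this use of them in
the literature. The local model, the generating functions, the
quadratic solutions and the statement of Lemma~\ref{lem} are taken from
\cite{CT}. We prove all that we need of them, and shorten the argument
by using the one lemma both for integral elements and for integral
manifolds.

\section{The matrix contact distribution}

The classical contact form $dz-y\cdot dx$ has the integral manifolds
$z=f(x)$, $y=\nabla f$. The Griffiths distribution is given locally by
a matrix version of this form, which we now derive. Throughout, vectors
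are columns, $a\cdot b=\tr a\,b$ is the complex dot product, and
functions and manifolds are holomorphic.

Fix a point of $D$. Choose any basis of $H^{2,0}$, a $Q$-orthonormal
basis of $H^{1,1}$, and the basis of $H^{0,2}$ which is dual to the
first with respect to $-Q$. Then
\[
  Q\bigl((a,b,c),(a',b',c')\bigr)=b\cdot b'-a\cdot c'-c\cdot a' .
\]
A $p$-plane near $H^{2,0}$ is the graph
$F=\{(a,Xa,Za)\mid a\in\C^p\}$ of a $q\times p$ matrix $X$ and a
$p\times p$ matrix $Z$. It is isotropic exactly when
\begin{equation}
  Z+\tr Z=\tr X X. \label{U}
\end{equation}
Thus $D$ is identified, near the given point, with a neighborhood of
the origin in the manifold $U$ defined by (\ref{U}). The relation of
Griffiths says that $(0,dX\,a',dZ\,a')$ is orthogonal to $(a,Xa,Za)$
for all $a$ and $a'$. In other words, it is the vanishing of
\begin{equation}
  \omega=dZ-\tr X\,dX. \label{omega}
\end{equation}
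An \emph{integral manifold} is a submanifold of $U$ on which $\omega$
vanishes. An \emph{integral element} is a subspace of a tangent space
of $U$ on which $\omega$ and $d\omega$ vanish. When a generic element
$S$ is given, we center the coordinates at its base point, and we take
a vector $v$ with $S(v)=H^{1,1}$ as the first basis vector $e_1$ of
$H^{2,0}$.

\begin{theorem}[Carlson--Toledo] \label{main}
Let $p>1$, and let $S$ be a generic integral element. Then $S$ is the
tangent space of an integral manifold. The germs of all such manifolds
correspond bijectively, by the canonical construction {\rm(\ref{can})},
to the systems of germs $f_2,\dots,f_p$ at $0\in\C^q$ which have a
two-jet prescribed by $S$ and whose Hessians satisfy
\begin{equation}
  [H_{f_i},H_{f_j}]=0. \label{comm}
\end{equation}
For each $S$ the set of these systems contains an infinite-dimensional
affine space.
\end{theorem}

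\noindent
Write $[x_1,\dots,x_p]$ for the matrix with columns $x_j$. The
canonical construction assigns to $f_2,\dots,f_p$ the manifold
parametrized by
\begin{equation}
  X(u)=[\,u,\nabla f_2,\dots,\nabla f_p\,],
  \qquad Z(u)=\int_0^u \tr X\,dX ,
  \label{can}
\end{equation}
from which the functions are recovered as $f_j=Z_{j1}$. This is the
construction of \cite{CT}, with the constants of integration chosen so
that the manifold passes through the origin. The prescribed two-jet is
given in (\ref{jet}) below.

\section{Integral elements}

At the origin $\omega=dZ$. A tangent vector $\tau$ annihilated by
$\omega$ may therefore be identified with the $q\times p$ matrix
$\phi=dX(\tau)$, which is arbitrary. Since
$d\omega=-\tr dX\wedge dX$, a space of such matrices is an integral
element if and only if it is \emph{abelian}, meaning that
\[
  \tr\phi\,\psi=\tr\psi\,\phi
\]
for any two of its members.

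\begin{lemma} \label{lem}
Let $B_2,\dots,B_p$ be $q\times q$ matrices. The space of matrices
\[
  \phi_a=[\,a,B_2a,\dots,B_pa\,],\qquad a\in\C^q,
\]
is abelian if and only if the $B_j$ are symmetric and commute.
\end{lemma}

\begin{proof}
Let $B_1$ be the identity matrix. The $ij$ entry of
$\tr\phi_a\,\phi_b-\tr\phi_b\,\phi_a$ is
\[
  B_ia\cdot B_jb-B_ib\cdot B_ja
  =\tr a\,(\tr B_iB_j-\tr B_jB_i)\,b .
\]
So the space is abelian if and only if $\tr B_iB_j=\tr B_jB_i$ for all
$i,j$. The equations with $i=1$ say that the $B_j$ are symmetric, and
the others then say that they commute.
\end{proof}

If $S$ is generic, the map $\phi\mapsto\phi e_1$ is an isomorphism of
$S$ onto $\C^q$. The other columns of $\phi$ are thus linear functions
of the first, and by the lemma
\begin{equation}
  S=\{\,[\,a,A_2a,\dots,A_pa\,]\mid a\in\C^q\,\} \label{S}
\end{equation}
for a unique system of commuting symmetric matrices $A_j$. The
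condition on two-jets in Theorem~\ref{main} is
\begin{equation}
  f_j(0)=0,\qquad \nabla f_j(0)=0,\qquad H_{f_j}(0)=A_j . \label{jet}
\end{equation}

\section{The canonical construction}

Consider any germ of a map $X(u)=[\,u,x_2(u),\dots,x_p(u)\,]$ at
$0\in\C^q$, and let $J_j(u)$ be the Jacobian matrix of $x_j$. The
derivative of $X$ in the direction $a$ is
\begin{equation}
  dX(a)=[\,a,J_2a,\dots,J_pa\,]. \label{dX}
\end{equation}
The two-form $d(\tr X\,dX)=\tr dX\wedge dX$ vanishes at $u$ exactly when
these matrices form an abelian space. Lemma~\ref{lem}, applied at each
point, therefore gives
\[
  \tr X\,dX \text{ is closed}
  \iff
  \text{the $J_j(u)$ are symmetric and commute for all $u$.}
  \tag{$*$}
\]

\begin{proposition} \label{prop}
The construction {\rm(\ref{can})} is a bijection from the solutions of
{\rm(\ref{comm})} and {\rm(\ref{jet})} to the germs of integral
manifolds whose tangent space at the origin is $S$.
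\end{proposition}

\begin{proof}
Given a solution, define $X$ by (\ref{can}). Then $J_j=H_{f_j}$, so
$\tr X\,dX$ is closed by $(*)$. By the Poincar\'e lemma it has a unique
primitive $Z$ with $Z(0)=0$. The matrix $Z+\tr Z-\tr XX$ has zero
differential and vanishes at $u=0$. Hence $u\mapsto(X,Z)$ takes values
in $U$. It is an embedding because $u$ is a column of $X$, and
$\omega$ vanishes on its image by the definition of $Z$. At the origin
$X=0$, so $dZ=0$ there, and the tangent space is $S$ by (\ref{S}),
(\ref{jet}) and (\ref{dX}). The $j1$ entry of $dZ=\tr X\,dX$ is
\begin{equation}
  dZ_{j1}=x_j\cdot du. \label{j1}
\end{equation}
It shows that $Z_{j1}=f_j$, so that the manifold determines the
solution.

Conversely, let $M$ be an integral manifold with tangent space $S$. By
(\ref{S}) and the inverse function theorem, the first column $u$ of $X$
is a coordinate system on $M$ near the origin. Regard $X$ and $Z$ as
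functions of $u$, and put $f_j=Z_{j1}$ for $j\ge2$. Since
$dZ=\tr X\,dX$ on $M$, equation (\ref{j1}) holds, so $x_j=\nabla f_j$
and $M$ is given by (\ref{can}). The form $\tr X\,dX$ is exact, and so
$(*)$ yields (\ref{comm}). Finally, (\ref{jet}) holds because $X$ and
$Z$ vanish at $u=0$ and because (\ref{dX}) at $u=0$ agrees with
(\ref{S}).
\end{proof}

\section{Existence results}

It remains to solve (\ref{comm}) and (\ref{jet}). Commuting complex
matrices have a common eigenvector: an eigenspace of one of them is
invariant under the rest, and one continues by induction. Choose
$w\neq0$ with $A_jw=\lambda_jw$ for all $j$.

\begin{theorem} \label{waves}
Let $h_2,\dots,h_p$ be arbitrary germs of functions of one variable
which vanish to order at least three at $0$. Then the functions
\begin{equation}
  f_j(u)=\half\,u\cdot A_ju+h_j(w\cdot u) \label{sol}
\end{equation}
satisfy {\rm(\ref{comm})} and {\rm(\ref{jet})}.
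\end{theorem}

\begin{proof}
Put $P=w\,\tr w$. Then $A_jP=\lambda_jP$, and taking transposes gives
$PA_j=\lambda_jP$. Thus $A_2,\dots,A_p,P$ commute with one another.
The Hessians
\[
  H_{f_j}=A_j+h_j''(w\cdot u)\,P
\]
are linear combinations of these matrices, so they commute as well.
Condition (\ref{jet}) holds because $h_j(w\cdot u)$ has zero two-jet at
the origin.
\end{proof}

Since $w\ne0$, the linear function $w\cdot u$ is not identically zero,
and so $f_j$ determines $h_j$. As $p>1$, the solutions (\ref{sol}) form
an affine space of infinite dimension. Together with
Proposition~\ref{prop}, this proves Theorem~\ref{main}.

\subsection*{Remark.}

If $w_1,\dots,w_r$ are mutually orthogonal common eigenvectors, the
matrices $w_k\,\tr w_k$ also commute with one another. The same proof
then allows a sum $\sum_k h_{jk}(w_k\cdot u)$ in (\ref{sol}). For an
orthonormal basis of eigenvectors this recovers the separated solutions
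of \cite[\S5]{CT}.

On the other hand, there may be only one eigenvector up to scale. Take
$p=q=3$, $w=\tr(1,i,0)$ and $e=\tr(0,0,1)$, and put
$N=w\,\tr e+e\,\tr w$. Then $N$ is symmetric, $N^2=w\,\tr w$, and
$N^3=0$. By Lemma~\ref{lem}, the matrices $A_2=N$ and $A_3=N^2$ define a
generic element. Its common eigenvectors are the multiples of the
isotropic vector $w$. Another admissible choice of bases replaces
$1,A_2,A_3$ by another basis of the algebra $\C[N]$, up to conjugation,
so no choice makes the $A_j$ diagonal. Theorem~\ref{waves} nevertheless
applies, and with $t=u_1+iu_2$ it gives
\[
  f_2=t\,u_3+h_2(t),\qquad f_3=\half t^2+h_3(t).
\]

\begin{thebibliography}{9}

\bibitem{Carlson} J.~A. Carlson, Bounds on the dimension of variations
of Hodge structure, \emph{Trans. Amer. Math. Soc.} \textbf{294} (1986),
45--64; erratum, \textbf{299} (1987), 429.

\bibitem{CGG} J.~Carlson, M.~Green and P.~Griffiths, Variations of Hodge
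structure considered as an exterior differential system: old and new
results, \emph{SIGMA} \textbf{5} (2009), 087; arXiv:0909.2201.

\bibitem{CT} J.~A. Carlson and D.~Toledo, Generic integral manifolds for
weight two period domains, \emph{Trans. Amer. Math. Soc.} \textbf{356}
(2004), 2241--2249. Our references are to the version
arXiv:math/0501078.

\bibitem{Griff} P.~A. Griffiths, Periods of integrals on algebraic
manifolds III, \emph{Publ. Math. IH\'ES} \textbf{38} (1970), 125--180.

\bibitem{John} F.~John, \emph{Plane Waves and Spherical Means Applied to
Partial Differential Equations}, Interscience, New York, 1955.

\bibitem{Mayer} R.~Mayer, Coupled contact systems and rigidity of
maximal dimensional variations of Hodge structure, \emph{Trans. Amer.
Math. Soc.} \textbf{352} (2000), 2121--2144; arXiv:alg-geom/9712001.

\end{thebibliography}

\end{document}
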